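# Singular integral operators with piecewise continuous coefficients on arbitrary Banach function spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the Fredholm problem for singular integral operators with piecewise continuous coefficients on a Carleson Jordan curve, in every Banach function space on which the Cauchy singular integral is bounded. No rearrangement invariance, reflexivity or separability is assumed. We obtain a Fredholm criterion, a closed range criterion, the defect numbers, and a symbol calculus for the Banach algebra with matrix coefficients. For the finite Hilbert transform we determine the spectrum, the essential spectrum, the range and the optimal domain in every Banach function space on which it is bounded. This answers questions left open by Curbera, Okada and Ricker for rearrangement invariant spaces.

## 1. Introduction

### 1.1. The problem and previous results

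Curbera, Okada and Ricker [4] studied the inversion and the extension of the finite Hilbert transform
$$Tf(x)=\frac1\pi\,\mathrm{p.v.}\!\int_{-1}^1\frac{f(y)}{y-x}\,dy$$
on rearrangement invariant (r.i.) spaces $X$ with Boyd indices $0<\underline\alpha_X\le\overline\alpha_X<1$. They proved that $T$ is Fredholm if $1/2\notin[\underline\alpha_X,\overline\alpha_X]$. Their final remark leaves open when $T$ is Fredholm otherwise. They later proved that $T$ cannot be extended beyond any of these r.i. spaces [5]. In [6] they found the spectrum when the Boyd indices coincide and for certain interpolation spaces, leaving the general case open. See also the survey [7].

Inverting $T$ is a special case of the basic problem in the theory of one-dimensional singular integral equations. Let $\Gamma$ be a positively oriented rectifiable Jordan curve which is *Carleson*, meaning that the length of $\Gamma\cap B(z,r)$ is at most $Cr$. Put
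$$Sf(x)=\frac1{\pi i}\,\mathrm{p.v.}\!\int_\Gamma\frac{f(\tau)}{\tau-x}\,d\tau,\qquad P=\frac{I+S}2,\qquad Q=\frac{I-S}2 .$$
Let $PC$ be the algebra of bounded functions with one-sided limits $a(t\pm0)$ at every point. The problem is to decide when $aP+bQ$ is Fredholm or invertible, for $a,b\in PC$.

As in [2], a *Banach function space* is a Banach ideal space of measurable functions with the Fatou property and $L^\infty\subset X\subset L^1$. Its associate space is $X'$. We call $X$ *admissible* if $S$ is bounded on $X$. Admissible spaces exist only on Carleson curves [15].

The best previous results known to me are these.

* The problem was solved in $L^p$ on nice curves by Widom [20] and Gohberg–Krupnik [11]. Spitkovsky [19] treated Muckenhoupt weights. Böttcher and Yu. Karlovich [3] treated $L^p$ with Muckenhoupt weights on all Carleson curves.
* For reflexive r.i. spaces, also with weights, A. Karlovich [13, 14] obtained necessary conditions and, separately, sufficient conditions. They agree under an additional "disintegration condition".
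* He solved the problem for variable Lebesgue spaces with log-Hölder exponents and certain weights with finitely many singularities [16].
* For general reflexive admissible spaces he obtained necessary conditions [15].

These necessary conditions use only norms of weighted characteristic functions. For r.i. spaces on the circle they involve the Zippin indices, whereas the sufficient conditions involve the Boyd indices. The two kinds of indices can differ [18], so a gap remained even in that case.

We solve the problem for all admissible spaces.

### 1.2. Local Boyd indices

Let $X$ be admissible and fix $t\in\Gamma$. For $k\ge0$ put
$$r_k=2^{-k}\max_{\tau\in\Gamma}|\tau-t|,\qquad \Gamma_k=\{\tau\in\Gamma:r_{k+1}<|\tau-t|\le r_k\},\qquad\chi_k=\chi_{\Gamma_k}.$$
Call a positive weight $w$ *regular at $t$* if $w(x)\le Cw(y)$ whenever $x\in\Gamma_k$, $y\in\Gamma_j$ and $|j-k|\le1$. Define a function space $X(w)$ and a sequence space $E_w$ by
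$$\|f\|_{X(w)}=\|wf\|_X,\qquad \|c\|_{E_w}=\Big\|w\sum_kc_k\chi_k\Big\|_X .$$
We shall see that the shifts $Uc=(0,c_0,c_1,\dots)$ and $Vc=(c_1,c_2,\dots)$ are bounded on $E_w$. With $r(\cdot)$ denoting spectral radius on $E_w$, set
$$\alpha[w]=-\log_2r(U),\qquad\beta[w]=\log_2r(V).$$

For $\gamma\in\mathbb C$, define $w=|(\tau-t)^{-\gamma}|$ using a continuous argument on $\Gamma\setminus\{t\}$. This weight is regular by Lemma 4.1. Write
$$I_t(\gamma)=[\alpha_t(\gamma),\beta_t(\gamma)]:=\big[\alpha[w],\beta[w]\big].$$
We call the endpoints of $I_t(0)$ the *local Boyd indices* of $X$ at $t$. They lie in $(0,1)$, and for an r.i. space they are the usual Boyd indices (Corollary 3.6 and Proposition 3.7).

Lemma 3.1(c) gives
$$I_t(\gamma+s)=I_t(\gamma)-s\qquad(s\in\mathbb R).\tag{1}$$
It also shows that if $\arg(\tau-t)=-\delta\log|\tau-t|+O(1)$, then
$$I_t(\gamma)=I_t(0)-\operatorname{Re}\gamma-\delta\operatorname{Im}\gamma .\tag{2}$$
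On piecewise smooth curves, (2) holds with $\delta=0$.

### 1.3. Results

**Theorem A.** *Let $X$ be admissible, $a,b\in PC$ and $A=aP+bQ$. If $a$ or $b$ is not invertible in $PC$, then $A$ is not semi-Fredholm. Otherwise write $a/b=e^{2\pi iu}$ with $u\in PC$, and put $\gamma_t=u(t-0)-u(t+0)$. Then the following are equivalent.*

1. *$A$ has closed range in $X$.*
2. *$A$ is Fredholm on $X$.*
3. *For every $t\in\Gamma$, the interval $I_t(\gamma_t)$ contains no integer.*

*If these hold, then $\kappa=\sum_{t\in\Gamma}\lfloor\alpha_t(\gamma_t)\rfloor$ has finitely many nonzero terms, and*
$$\dim\ker A=\max(\kappa,0),\qquad\operatorname{codim}A(X)=\max(-\kappa,0).$$

Define the *leaf* of $X$ at $t$ by
$$\Lambda_t=\{0,1\}\cup\{(1-e^{-2\pi i\gamma})^{-1}:0\in I_t(\gamma)\}.$$
By Theorem A, the Toeplitz operator $PaP$ on $PX$ has essential spectrum
$$\{(1-z)\,a(t-0)+z\,a(t+0):t\in\Gamma,\ z\in\Lambda_t\}.$$

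For $z\in\mathbb C$, choose a square root of $z(1-z)$ and put
$$p_z=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad q_z=\begin{pmatrix}z&\sqrt{z(1-z)}\\ \sqrt{z(1-z)}&1-z\end{pmatrix}.$$

**Theorem B.** *Let $X$ be admissible. Let $\mathcal A$ be the closed algebra of operators on $X^n$ generated by $S$ and the multiplications by $PC^{n\times n}$. For $t\in\Gamma$ and $z\in\Lambda_t$, the assignment*
$$P\mapsto p_z\otimes I_n,\qquad a\mapsto(I_2-q_z)\otimes a(t-0)+q_z\otimes a(t+0)$$
*extends to a continuous homomorphism $\operatorname{Sym}_{t,z}:\mathcal A\to\mathbb C^{2n\times2n}$. An operator $A\in\mathcal A$ is Fredholm if and only if $\det\operatorname{Sym}_{t,z}(A)\neq0$ for all such $t$ and $z$.*

The definitions of §1.2 also apply to the segment $[-1,1]$, on which $S=-iT$. For $\lambda\ne\pm1$ define $\theta=\theta(\lambda)\in[0,1)$ by $\arg\frac{\lambda-1}{\lambda+1}=2\pi\theta$. Widom [20] showed that the spectrum of $-iT$ on $L^p$ is
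$$\mathcal R_p=\{\pm1\}\cup\{\lambda:|\theta(\lambda)-\tfrac12|\le|\tfrac1p-\tfrac12|\}.$$

**Theorem C.** *Let $T$ be bounded on a Banach function space $X$ over $(-1,1)$. Let $\alpha_\pm\le\beta_\pm$ be the local Boyd indices of $X$ at $\pm1$.*

*(a) For $\lambda\ne\pm1$, the operator $\lambda+iT$ has closed range if and only if it is Fredholm, and this happens if and only if*
$$\theta\notin[\alpha_+,\beta_+]\quad\text{and}\quad1-\theta\notin[\alpha_-,\beta_-].$$
*It is then injective or surjective, with index $\lfloor\alpha_+-\theta\rfloor+\lfloor\alpha_-+\theta\rfloor$. For $\lambda=\pm1$ it is not semi-Fredholm.*

*(b) If $X$ is r.i., then*
$$\sigma(-iT)=\mathcal R_{1/\underline\alpha_X}\cup\mathcal R_{1/\overline\alpha_X},\qquad\sigma_{\rm ess}(-iT)=\bigcup_{\underline\alpha_X\le1/p\le\overline\alpha_X}\partial\mathcal R_p .$$
*Moreover, $T$ is Fredholm, or merely has closed range, exactly when $1/2\notin[\underline\alpha_X,\overline\alpha_X]$.*

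The airfoil equation $Tf=g$ can also be solved when $T$ is not Fredholm. Put $\omega(x)=\sqrt{1-x^2}$. Following [4], define the *optimal domain*
$$[T,X]=\{f\in L^1:Th\in X\text{ whenever }|h|\le|f|\}.$$

**Theorem D.** *Let $X$ be a Banach function space over $(-1,1)$.*

*(a) Suppose $T$ is bounded on $X$ and $g\in X$. The equation $Tf=g$ has a solution in $X$ if and only if $g/\omega$ has a primitive $G$ on $(-1,1)$ with $G/\omega\in X$. The solutions are exactly those functions $(c-T(\omega g))/\omega$, $c\in\mathbb C$, which belong to $X$.*

*(b) Always $[T,X]\subset X$, and $\|f\|_X\le\sup_{|h|\le|f|}\|Th\|_X$ for $f\in[T,X]$. Hence $[T,X]=X$ whenever $T$ is bounded on $X$.*

The main new step is Proposition 3.5. On test functions with prescribed moments on each $\Gamma_k$, the operator $S$ acts as summation of sequences, up to a bounded error. A lower bound for $A$ therefore gives a lower bound for $I-U$ on a sequence lattice. Positivity then forces one of the two shifts to have spectral radius below one.

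Shifts on dyadic sequence lattices have been used for r.i. spaces by Kalton [12] and by Astashkin and Curbera [1]. The model symbols and the separation of singularities in §§4–5 follow Gohberg and Krupnik [11]. The passage from Theorem A to Theorem B follows the scheme of [3, Ch. 8].

## 2. Preliminaries

Let $D_+$ and $D_-\ni\infty$ be the interior and exterior of $\Gamma$, and translate so that $0\in D_+$. Let $\mathcal O_\pm$ be the algebra of functions holomorphic in $D_\pm$ and continuous on its closure. Write $\langle f,g\rangle=\int_\Gamma fg\,d\tau$. This pairing identifies $X'$ with a closed subspace of $X^*$.

We use the following classical facts; see [3, 8, 9].

* **(F1)** $Sf$ exists a.e. for $f\in L^1$. The operator $S$ is bounded on $L^2$ and has weak type $(1,1)$. On $L^2$ we have $\langle Sf,g\rangle=-\langle f,Sg\rangle$.
* **(F2)** For $f\in L^1$, the Cauchy integral of $f$ has boundary values $Pf$ from $D_+$ and $-Qf$ from $D_-$. By the Luzin–Privalov theorem, each of $Pf$ and $Qf$ is either zero a.e. or nonzero a.e. Also $Q\tau^n=0$ for $n\ge0$, and $P\tau^n=0$ for $n<0$.
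* **(F3)** (Walsh) Polynomials in $z^{\pm1}$ are dense in $\mathcal O_\pm$, and Laurent polynomials are dense in $C(\Gamma)$.

Fact (F1) and the next lemma also hold on the segment. The limiting argument is taken from [4, Proposition 3.1].

**Lemma 2.1.** *If $X$ is admissible, then so is $X'$, and $\langle Sf,g\rangle=-\langle f,Sg\rangle$ for $f\in X$, $g\in X'$.*

*Proof.* For bounded $f$ and $g$, (F1) gives $|\langle f,Sg\rangle|\le\|S\|\|f\|_X\|g\|_{X'}$. Hence $\|Sg\|_{X'}\le\|S\|\|g\|_{X'}$ for bounded $g$. Truncation, the weak type estimate and the Fatou property extend this to all $g\in X'$.

Let $f\in X$, $g\in X'$ and $f_n=f\chi_{\{|f|\le n\}}$. Suppose the identity is known for the pairs $(f_n,g\chi_B)$, for all $n$ and all measurable $B$. By dominated convergence,
$$\langle Sf_n,g\chi_B\rangle\to-\langle f,S(g\chi_B)\rangle\quad\text{for every }B .$$
The Vitali–Hahn–Saks theorem shows that $gSf_n$ is uniformly integrable. It converges to $gSf$ in measure, hence in $L^1$. So the identity holds for $(f,g)$.

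Starting from (F1), this proves the identity on $X\times L^\infty$, and by symmetry on $L^\infty\times X'$. One more application proves it on $X\times X'$. ∎

Define
$$H_+=\{f\in L^1:\langle f,\tau^n\rangle=0\ \ \forall n\ge0\},\qquad H_-=\{f\in L^1:\langle f,\tau^n\rangle=0\ \ \forall n<0\}.$$
By (F3), $H_+\cap H_-=\{0\}$ and $\mathcal O_\pm H_\pm\subset H_\pm$. Lemma 2.1 says that $\langle Pf,g\rangle=\langle f,Qg\rangle$, so $PX\subset H_+$ and $QX\subset H_-$. Thus, on every admissible space, $P$ and $Q$ are complementary projections onto $X\cap H_+$ and $X\cap H_-$.

Directly from the definition of $S$,
$$S(\tau f)=\tau Sf+\tfrac1{\pi i}\langle f,1\rangle.\tag{3}$$

## 3. Analysis at one point

In this section $\Gamma$ is a Carleson Jordan curve or a segment, and $X$ is admissible. In this section only, we translate so that $t=0$. Connectedness and the Carleson condition give
$$r_k/2\le|\Gamma_k|\le Cr_k .$$
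With $\chi_k=0$ for $k<0$, put
$$\Delta_nf=\sum_k\chi_{k+n}S(\chi_kf),\qquad m_k(f)=\frac1{r_k}\int_{\Gamma_k}|f|\,|d\tau|,\qquad m(f)=(m_k(f))_{k\ge0}.$$

**Lemma 3.1.** *Let $w$ be regular.*

*(a) Each $\Delta_n$ is bounded on $X(w)$.*

*(b) $U$ and $V$ are bounded on $E_w$, and $\|m(f)\|_{E_w}\le C\|f\|_{X(w)}$.*

*(c) We have $\alpha[w]\le\beta[w]$ and $0\le\alpha[1]\le\beta[1]\le1$. Multiplying $w$ by $|\tau|^s$ adds $s$ to both indices.*

*Proof.* First let $w=1$. Average
$$\Big(\sum_{k\le L}\varepsilon_k\chi_{k+n}\Big)\,S\Big(\sum_{j\le L}\varepsilon_j\chi_jf\Big)$$
over all signs $\varepsilon_k=\pm1$, and let $L\to\infty$. The Fatou property gives $\|\Delta_n\|\le\|S\|$.

Let $n\ge1$. We use the inequality $\operatorname{Re}(1-\zeta)^{-1}\ge1/2$ for $|\zeta|<1$. Choose $h$ with $|h|=|f|$ and $h\,d\tau/\tau\ge0$. For a.e. $x\in\Gamma_{k+n}$,
$$\operatorname{Re}\big(\pi i\,S(\chi_kh)(x)\big)=\operatorname{Re}\int_{\Gamma_k}\frac{|f|}{1-x/\tau}\frac{|d\tau|}{|\tau|}\ge\frac{m_k(f)}2 .$$
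Now choose instead $h$ with $|h|=|f|$ and $h\,d\tau\ge0$. For $k\geq n$ and a.e. $x\in\Gamma_{k-n}$,
$$\operatorname{Re}\big(-\pi i\,x\,S(\chi_kh)(x)\big)=\operatorname{Re}\int_{\Gamma_k}\frac{|f|\,|d\tau|}{1-\tau/x}\ge\frac{r_km_k(f)}2 .$$
The bounds for $\Delta_{\pm n}$ therefore give
$$\|U^nm(f)\|_{E_1}\le2\pi\|S\|\|f\|_X,\qquad\|V^nm(f)\|_{E_1}\le2\pi2^n\|S\|\|f\|_X.$$
Taking $f=\sum c_k\chi_k$, for which $m_k(f)\ge|c_k|/2$, we obtain $\|U^n\|\le C$ and $\|V^n\|\le C2^n$. So $\alpha[1]\ge0$ and $\beta[1]\le1$. The bound for $m(f)=VUm(f)$ follows too.

A general regular weight is equivalent to a step weight $\tilde w=\sum w_k\chi_k$ with $w_{k+1}\asymp w_k$. Then
$$|w\Delta_nf|\le C_n|\Delta_n(\tilde wf)|,\qquad w_km_k(f)=m_k(\tilde wf),\qquad\|c\|_{E_w}\asymp\|(w_kc_k)\|_{E_1}.$$
This gives (a) and (b).

Since $V^nU^n=I$, we have $r(U)r(V)\ge1$, that is, $\alpha[w]\le\beta[w]$. Finally, the shifts on $E_{|\tau|^sw}$ are similar to $2^{-s}U$ and $2^sV$ on $E_w$. ∎

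**Proposition 3.2.** *Let $w$ be regular with $0<\alpha[w]\le\beta[w]<1$. Then $X(w)$ is an admissible Banach function space, and the operator*
$$Kf(x)=\int_\Gamma\frac{|f(\tau)|}{|x|+|\tau|}\,|d\tau|$$
*is bounded on it.*

*Proof.* The series $\sum\|U^n\|$ and $\sum2^{-n}\|V^n\|$ converge. Since $\sum U^ne_0=(1,1,\dots)$, where $e_0=(1,0,0,\dots)$, we have $1\in X(w)$. The norm $\|f\|_{L^1}$ is $r_0$ times the zeroth coordinate of $\sum2^{-n}V^nm(f)$, so $X(w)\subset L^1$. Thus $X(w)$ is a Banach function space.

On $\Gamma_k$ we have
$$Kf\le2\sum_j\min(1,2^{k-j})\,m_j(f)\le2\sum_{n\ge0}\big((U^n+2^{-n}V^n)m(f)\big)_k .$$
So $K$ is bounded. If $x\in\Gamma_k$, $\tau\in\Gamma_j$ and $|j-k|\ge2$, then $|x-\tau|\ge(|x|+|\tau|)/3$. Hence $|Sf|\le\sum_{|n|\le1}|\Delta_nf|+Kf$, and $S$ is bounded. ∎

The converse direction needs two lemmas.

**Lemma 3.3.** *For every $N\ge1$ there are functions $\psi_k$ supported in $\Gamma_k$, bounded uniformly in $k$, such that*
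$$\frac1{\pi i}\int\psi_k\,\tau^{l-1}\,d\tau=\delta_{l,0}\qquad(|l|\le N).$$

*Proof.* By the Hahn–Banach theorem it suffices to prove
$$|p_0|\le C_N\int_{\Gamma_k}|p|\,\frac{|d\tau|}{|\tau|}\qquad\text{for all }p=\sum_{|l|\le N}p_l\tau^l.$$
Rescale so that $r_k=1$. Write $\tau^Np=c\prod(\tau-z_i)$, with at most $2N$ factors, and put $\delta=1/(16N)$.

The radii in $(1/2,1]$ at distance at least $\delta$ from every $|z_i|$ form a set of measure at least $1/4$. The map $\tau\mapsto|\tau|$ is 1-Lipschitz and maps $\Gamma_k$ onto $(1/2,1]$. So the points of $\Gamma_k$ with these radii form a set of length at least $1/4$.

At each such point $\tau$ we have $1+|z_i|\le(1+2/\delta)|\tau-z_i|$, and hence
$$|p_0|\le\max_{|z|=1}|p(z)|\le|c|\prod(1+|z_i|)\le(1+2/\delta)^{2N}|p(\tau)|.$$
Integrating over this set proves the claim. ∎

Let $c_{00}$ denote the finitely supported sequences.

**Lemma 3.4.** *Let $E\supset c_{00}$ be a Banach sequence lattice with the Fatou property, on which $U$ and $V$ are bounded. Suppose*
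$$\|\xi\|\le C\|(I-U)\xi\|\tag{4}$$
*on a linear subspace of finite codimension in $c_{00}$. Then $r(U)<1$ or $r(V)<1$.*

*Proof.* **Step 1: (4) holds on all of $c_{00}$, with a larger constant.** Let $d$ be the codimension. We first claim that, for some $L$ and some constant, (4) holds for all $\xi\in c_{00}$ supported in $[L,\infty)$.

Otherwise, for every $\varepsilon>0$ there are disjointly supported unit vectors $\xi^0,\dots,\xi^d\in c_{00}$ with $\|(I-U)\xi^i\|<\varepsilon$. Some combination $\sum a_i\xi^i$ with $\max|a_i|=1$ lies in the given subspace. Its norm is at least $1$, so $1\le C(d+1)\varepsilon$. This is false for small $\varepsilon$.

For general $\xi\in c_{00}$, the first $L$ coordinates are partial sums of the coordinates of $(I-U)\xi$. They are therefore bounded by $C_L\|(I-U)\xi\|$. Subtracting them from $\xi$ and applying the claim completes Step 1.

Write $s(c)=\sum_jc_j$ and $(\Sigma c)_k=\sum_{j\le k}c_j$. Step 1 says that
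$$\|\Sigma c\|\le C\|c\|\qquad(c\in c_{00},\ s(c)=0).\tag{5}$$

**Step 2: one of the two shifts has bounded partial sums of powers.** Let $0\le c\in c_{00}$.

Suppose $s$ is bounded on $c_{00}$ in the norm of $E$. Apply (5) to $c-s(c)e_0$. Since $\Sigma(c-s(c)e_0)=-\sum_{n\ge1}V^nc$, we obtain $\|\sum_{n\ge0}V^nc\|\le C'\|c\|$.

Suppose instead that $s$ is unbounded. For every $L$ there is then $c'\in c_{00}$ supported in $(L,\infty)$ with $s(c')=s(c)$ and $\|c'\|\le\|c\|$. On $[0,L]$, the sequence $\Sigma(c-c')$ agrees with $\Sigma c=\sum_{n\ge0}U^nc$. By (5) and the Fatou property, $\|\sum_{n\ge0}U^nc\|\le2C\|c\|$.

By positivity and the Fatou property, $\sup_M\|\sum_{n=0}^MR^n\|<\infty$ for $R=V$ or for $R=U$.

**Step 3.** For this $R$, positivity gives $0\le(M+1)R^M\le(\sum_{n=0}^MR^n)^2$. Hence $\|R^M\|<1$ for large $M$, and $r(R)<1$. ∎

Let $L_c^\infty$ be the space of bounded functions vanishing near $t$.

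**Proposition 3.5.** *Let $w$ be regular. Suppose $\|wSh\|_X\le C\|wh\|_X$ for all $h$ in a linear subspace of finite codimension in $L^\infty_c$. Then $[\alpha[w],\beta[w]]$ contains no integer.*

*Proof.* For $n\in\mathbb Z$, the kernel $(\tau^n-x^n)/(\tau-x)$ is a finite sum of terms $\pm x^i\tau^j$. So $S(\tau^nh)=\tau^nSh$ whenever $h\in L_c^\infty$ satisfies finitely many moment conditions. The hypothesis therefore also holds for the weight $|\tau|^nw$. By Lemma 3.1(c), it suffices to exclude the integer $0$.

Choose $N$ with $2^N>\max(\|U\|,\|V\|)$, the norms being taken on $E_w$, and take $\psi_j$ from Lemma 3.3. Let $x\in\Gamma_k$. Expanding $1/(\tau-x)$ in powers of $x/\tau$ or of $\tau/x$ and using the moment conditions gives
$$S\psi_j(x)=\begin{cases}1+O(2^{-N(k-j)}),&j\le k-2,\\ O(2^{-N(j-k)}),&j\ge k+2.\end{cases}$$

Given $\xi\in c_{00}$, put $c=(I-U)\xi$ and $h=\sum c_j\psi_j$. Since $\xi_k=\sum_{j\le k}c_j$, on $\Gamma_k$ we have
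$$|Sh-\xi_k|\le\sum_{|n|\le1}|\Delta_nh|+C\sum_{n\ge0}2^{-Nn}\big((U^n+V^n)|c|\big)_k.$$
Also $\|wh\|_X\le C\|c\|_{E_w}$. Lemma 3.1(a) and the choice of $N$ now give
$$\|\xi\|_{E_w}\le\|wSh\|_X+C\|c\|_{E_w}.$$
The map $\xi\mapsto h$ is linear, so the hypothesis yields (4) on a subspace of finite codimension in $c_{00}$. By Lemma 3.4, $\alpha[w]>0$ or $\beta[w]<0$. ∎

Taking $w=1$, and using Lemma 3.1(c) and Proposition 3.2, gives the following.

**Corollary 3.6.** *For every admissible $X$ we have $I_t(0)\subset(0,1)$, and $K$ is bounded on $X$.*

**Proposition 3.7.** *If $X$ is r.i., then $I_t(0)=[\underline\alpha_X,\overline\alpha_X]$.*

*Proof.* Let $\bar X$ be the Luxemburg representation of $X$ on $(0,L)$, where $L=|\Gamma|$. Let $D_sf(x)=f(x/s)$, with $f$ extended by zero. Then $\|D_s\|\le\max(1,s)$, and
$$\underline\alpha_X=-\lim_n\tfrac1n\log_2\|D_{2^{-n}}\|,\qquad\overline\alpha_X=\lim_n\tfrac1n\log_2\|D_{2^n}\|.$$
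Put $\bar c=\sum c_k\chi_{(2^{-k-1}L,\,2^{-k}L]}$. The functions $\bar c$ and $\sum c_k\chi_k$ have comparable distribution functions, so $\|c\|_{E_1}\asymp\|\bar c\|_{\bar X}$. On these step functions, $U^n$ acts as $D_{2^{-n}}$ and $V^n$ acts as $D_{2^n}$.

The norm of $D_s$ can be computed on nonincreasing $f\ge0$. For such $f$, the choice $c_k=f(2^{-k-1}L)$ gives $f\le\bar c\le D_2f$. Hence $\|U^n\|\asymp\|D_{2^{-n}}\|$ and $\|V^n\|\asymp\|D_{2^n}\|$, uniformly in $n$. ∎

## 4. Symbols with one jump

We return to a Jordan curve with $0\in D_+$, and fix $t\in\Gamma$. The sets $\overline{D_\pm}\setminus\{t\}$ are simply connected. Choose continuous branches of $\log(z-t)$ on the first and of $\log(1-t/z)$ on the second.

Their difference on $\Gamma\setminus\{t\}$ is a continuous branch $\log_t\tau$ of $\log\tau$. It belongs to $PC$, and $\log_t(t-0)-\log_t(t+0)=2\pi i$. For $\gamma\in\mathbb C$ put
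$$\varphi_+^\gamma=(z-t)^\gamma,\qquad\varphi_-^\gamma=(1-t/z)^\gamma,\qquad g_{t,\gamma}=\varphi_+^\gamma/\varphi_-^\gamma=e^{\gamma\log_t\tau}.$$

The next lemma is essentially [3, Theorem 1.18]. We include a proof.

**Lemma 4.1.** *The weight $|\varphi_+^\gamma|$ is regular at $t$. For all large integers $m$, we have $\varphi_\pm^{\gamma+m}\in\mathcal O_\pm$.*

*Proof.* For the first claim we bound the oscillation of $\arg(\tau-t)$ on $\Gamma_k\cup\Gamma_{k+1}$, uniformly in $k$.

Let $n(\rho)$ be the number of points of $\Gamma$ on the circle $|z-t|=\rho$. The coarea inequality gives $\int_0^Rn(\rho)\,d\rho\le|\Gamma\cap B(t,R)|\le CR$. So there are $\rho_1\in(r_k/8,r_k/4)$ and $\rho_2\in(r_k,2r_k)$ with $n(\rho_1)+n(\rho_2)\le C'$. The points on these two circles cut $\Gamma\setminus\{t\}$ into boundedly many arcs, of three kinds.

* The first and last arcs lie inside the smaller circle and miss $\Gamma_k\cup\Gamma_{k+1}$.
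* The arcs between the circles have total length $O(r_k)$, so the total variation of the argument on them is $O(1)$.
* Every other arc has both ends on one circle and otherwise avoids that circle. Together with an arc of the circle it forms a Jordan curve, whose winding number about $t$ is $0$ or $\pm1$. So the net change of the argument along it is at most $4\pi$.

This proves the oscillation bound.

It follows that $|\arg(\tau-t)|\le C(k+1)$ on $\Gamma_k$. Any point of $D_\pm$ near $t$ can be joined to $\Gamma$, within $\overline{D_\pm}$, by an arc of a circle centred at $t$. Hence both logarithms have imaginary part $O(\log(1/|z-t|))$ as $z\to t$. So $\varphi_\pm^{\gamma+m}(z)\to0$ as $z\to t$ when $m$ is large. ∎

**Lemma 4.2.** *Let $Y$ be admissible and $f\in H_\pm$. If $\varphi^\gamma_\pm f\in Y$, then $\varphi_\pm^\gamma f\in H_\pm$.*

*Proof.* By Lemma 4.1, $\varphi_\pm^{\gamma+m}f\in H_\pm$ for large $m$. So it suffices to show that $F\in Y$ and $\varphi_\pm^1F\in H_\pm$ imply $F\in H_\pm$.

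For the plus sign, (3) gives $0=Q((\tau-t)F)=(\tau-t)QF-c$ for a constant $c$. But $QF\in L^1$ and $(\tau-t)^{-1}\notin L^1$. Hence $c=0$ and $QF=0$.

For the minus sign, (3) gives $0=(1-t/\tau)PF-c/\tau$. So $PF=c/(\tau-t)$, and again $PF=0$. ∎

To handle nonreflexive spaces we keep track of adjoints. Let $\mathcal L_0$ be the closed algebra of bounded operators $B$ on $X$ with $B^*X'\subset X'$. It contains all bounded multiplications, and it contains $S$ by Lemma 2.1. The compact operators $B$ with $B^*X^*\subset X'$ form a closed ideal $\mathcal K_0$ of $\mathcal L_0$. We write $\equiv$ for equality modulo $\mathcal K_0$. By (3) and (F3), $Sc\equiv cS$ for $c\in C(\Gamma)$.

Put $W(a)=PaP+Q$. Then
$$aP+Q=W(a)(I+QaP),\qquad(I+QaP)^{-1}=I-QaP.\tag{6}$$
So $aP+Q$ and $W(a)$ have the same range and isomorphic kernels.

For $a,b\in PC$ we have
$$W(ab)\equiv W(a)W(b)\tag{7}$$
if $b$ is continuous, or if $b$ has only one discontinuity $t$ and $a$ is continuous at $t$. Indeed, the difference is $PaQbP$, which settles the first case. In the second case it equals $P(a-a(t))QbP$. This is a norm limit of operators $P(a-a(t))\eta QbP$ with $\eta$ continuous and zero near $t$. Since $\eta b$ is continuous, $\eta QbP\equiv Q\eta bP\equiv0$.

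In particular, $W(c)$ is invertible in $\mathcal L_0/\mathcal K_0$ when $c$ is continuous and has no zeros. By homotopy, $W(e^v)$ has index $0$ for continuous $v$. Multiplication by $\tau$ maps $PX$ injectively onto $\{f\in PX:\langle f,\tau^{-1}\rangle=0\}$. So $W(\tau^n)$ has index $-n$.

**Proposition 4.3.** *Let $g=g_{t,\gamma}$.*

*(a) If $I_t(\gamma)\subset(k,k+1)$ with $k\in\mathbb Z$, then $W(g)$ is invertible in $\mathcal L_0/\mathcal K_0$ and has index $k$.*

*(b) If $W(g)$ has closed range and finite-dimensional kernel, then $I_t(\gamma)$ contains no integer.*

*Proof.* By (7), $W(g_{t,\gamma+n})\equiv W(\tau^n)W(g_{t,\gamma})$. In view of (1), we may shift $\gamma$ by an integer in both parts. After doing so, put $w=|\varphi_+^{-\gamma}|\asymp|\varphi_-^{-\gamma}|$.

(a) We may assume $k=0$. By Proposition 3.2, $Y=X(w)$ is admissible. Multiplication by $\varphi_\pm^\gamma$ is an isomorphism from $X$ onto $Y$. By Lemma 4.2, applied with $\gamma$ and with $-\gamma$, it maps $X\cap H_\pm$ onto $Y\cap H_\pm$. Therefore
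$$gP+Q=\varphi_-^{-\gamma}(\varphi_+^\gamma P+\varphi_-^\gamma Q)$$
has the inverse $(\varphi_+^{-\gamma}P+\varphi_-^{-\gamma}Q)\varphi_-^\gamma$. This inverse belongs to $\mathcal L_0$, by Lemma 2.1 applied to $Y$ and $Y'=X'(1/w)$. Now use (6).

(b) By Lemma 4.1 we may assume $\varphi_\pm^{-\gamma}\in\mathcal O_\pm$. For $h\in L^\infty_c$ put
$$f=\varphi_+^{-\gamma}Ph+\varphi_-^{-\gamma}Qh\in X.$$
Then $Pf=\varphi_+^{-\gamma}Ph$ and $(gP+Q)f=\varphi_-^{-\gamma}h$. The operator $gP+Q$ is bounded below on a subspace of finite codimension. So for $h$ in a subspace of finite codimension in $L_c^\infty$,
$$\|wPh\|_X=\|Pf\|_X\le C\|(gP+Q)f\|_X\le C'\|wh\|_X.$$
Since $S=2P-I$, Proposition 3.5 applies. ∎

## 5. Proof of Theorem A

Suppose first that $a$ and $b$ are invertible. Dividing by $b$, we may assume $b=1$. A logarithm of $a$ in $PC$ exists because step functions are dense in $PC$.

**Separating the jumps.** Fix $\varepsilon>0$ so small that $\|W(e^{2\pi ih})-I\|<1$ whenever $\|h\|_\infty\le\varepsilon$. Only finitely many points satisfy $|\gamma_t|\ge\varepsilon/2$. Let $t_1,\dots,t_n$ be any list of distinct points that includes all of them. Put
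$$\gamma_j=\gamma_{t_j},\qquad g_j=g_{t_j,\gamma_j},\qquad u_0=u-\sum_j\frac{\gamma_j}{2\pi i}\log_{t_j}\tau,\qquad a_0=e^{2\pi iu_0}.$$
Then $a=a_0g_1\cdots g_n$, and $a_0$ is continuous at every $t_j$.

All jumps of $u_0$ are smaller than $\varepsilon/2$. A partition of unity therefore gives $v\in C(\Gamma)$ with $\|u_0-v\|_\infty\le\varepsilon$. By (7),
$$W(a_0)\equiv W(e^{2\pi i(u_0-v)})\,W(e^{2\pi iv}).$$
So $W(a_0)$ is invertible in $\mathcal L_0/\mathcal K_0$ and has index $0$. Applying (7) repeatedly,
$$W(a)\equiv W(a_0)W(g_1)\cdots W(g_n).\tag{8}$$

**Condition 3 implies condition 2.** By (8) and Proposition 4.3(a), $W(a)$ is invertible in $\mathcal L_0/\mathcal K_0$. Hence it is Fredholm, with index $\sum_j\lfloor\alpha_{t_j}(\gamma_j)\rfloor$. Any further point can be added to the list without changing the index. So all other terms of $\kappa$ vanish, and $\operatorname{ind}A=\kappa$.

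**The defect numbers.** Still assuming condition 3, we show that $A$ is injective or surjective, by the Coburn–Simonenko argument. Suppose that $Af=0$ with $f\ne0$, and that $0\ne\ell\in X^*$ annihilates the range of $A$.

Write $W(a)R=I-B$ with $B\in\mathcal K_0$. Then $\ell=B^*\ell$, so $\ell=\langle\cdot,h\rangle$ for some $h\in X'$. By Lemma 2.1, $Q(ah)+Ph=0$. Hence $ah\in H_+$ and $h\in H_-$.

If $F\in X\cap H_\pm$ and $G\in X'\cap H_\pm$, with the same sign, then $\langle F,G\rangle=0$ by Lemma 2.1. Replacing $F$ by $\tau^{\pm k}F$ for $k\geq0$ shows that $FG\in H_\pm$. Consequently
$$(ah)Pf=-hQf\in H_+\cap H_-=\{0\}.$$
However, $h=Qh\ne0$, and $Qf\ne0$ because $Qf=-aPf$ and $f\neq0$. By (F2), both are nonzero a.e. This is a contradiction, and the formulas for the defect numbers follow.

**Condition 1 implies condition 3.** We first show that $\ker A$ is always finite-dimensional. Choose $m$ so large that the functions $\varphi_\pm^{\gamma_j+m}$ associated with the points $t_j$ all lie in $\mathcal O_\pm$. Let $\Phi_\pm$ be their products over $j$. Then $a=a_0\tau^{-mn}\Phi_+/\Phi_-$. So the map
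$$f\mapsto\Phi_+Pf+\Phi_-Qf$$
sends $\ker A$ injectively into the kernel of $a_0\tau^{-mn}P+Q$. That operator is Fredholm by (6) and (7).

Now suppose $A$ has closed range. Then $W(a)$ has closed range and finite-dimensional kernel. This property is stable under compact perturbations, and it passes from a product to its rightmost factor. By (8) it holds for $W(g_n)$. Proposition 4.3(b) shows that $I_{t_n}(\gamma_n)$ contains no integer. Any point of $\Gamma$ can be chosen as $t_n$, so condition 3 holds.

Condition 2 trivially implies condition 1, so the three conditions are equivalent.

**Noninvertible coefficients.** In this case one of the four numbers $a(t\pm0)$, $b(t\pm0)$ is zero at some point $t$. Approximate $a$ and $b$ uniformly by step functions without zeros. The value replacing that zero can be any number of a given small modulus.

Rotating this value moves $\operatorname{Re}\gamma_t$ through an interval of length one and leaves $\operatorname{Im}\gamma_t$ fixed. By (1), some rotation makes $I_t(\gamma_t)$ contain an integer. Thus $A$ is a norm limit of operators without closed range. The semi-Fredholm operators form an open set, so $A$ is not semi-Fredholm. ∎

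## 6. Proof of Theorem B

We use two standard theorems about a unital Banach algebra $\mathcal B$ with unit $e$.

**Allan–Douglas local principle** [3, Ch. 8]. Let $Z$ be a closed central subalgebra containing $e$. For each maximal ideal $t$ of $Z$, let $J_t$ be the closed ideal of $\mathcal B$ that it generates. An element of $\mathcal B$ is invertible if and only if its image in every $\mathcal B/J_t$ is invertible. (Elements of the zero algebra count as invertible.)

**Two projections theorem** (Finck–Roch–Silbermann [10] and Gohberg–Krupnik; see [3, Theorem 8.7]). Let $p,q\in\mathcal B$ be idempotents commuting with a unital copy of $\mathbb C^{n\times n}$ in $\mathcal B$. Put
$$x=pqp+(e-p)(e-q)(e-p),$$
and suppose that $0$ and $1$ are cluster points of $\sigma(x)$. For each $z\in\sigma(x)$, the assignment $p\mapsto p_z\otimes I_n$, $q\mapsto q_z\otimes I_n$, $M\mapsto I_2\otimes M$ extends to a continuous homomorphism on the closed algebra generated by $p$, $q$ and the matrices $M$. An element of that algebra is invertible in $\mathcal B$ if and only if all these images are invertible.

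Let $Z$ be the image of the scalar continuous functions in the Calkin algebra of $X^n$. By Theorem A, the essential spectrum of $cI$ is $c(\Gamma)$, so $Z\cong C(\Gamma)$. Let $\mathcal B$ be the commutant of $Z$. It is closed, it is inverse closed in the Calkin algebra, and it contains the image of $\mathcal A$. So $A\in\mathcal A$ is Fredholm if and only if its image in $\mathcal B_t=\mathcal B/J_t$ is invertible for every $t\in\Gamma$.

Fix $t$. Let $p\in\mathcal B_t$ be the image of $P$, and let $q$ be the image of the characteristic function of a short arc starting at $t$. Piecewise continuous functions tending to $0$ at $t$ have zero image. Hence $a\in PC^{n\times n}$ has image $a(t-0)(e-q)+a(t+0)q$. It remains to compute $\sigma(x)$ in $\mathcal B_t$.

Let $z\ne0,1$, and choose $\gamma$ with $e^{2\pi i\gamma}=z/(z-1)$. A constant multiple $g$ of $g_{t,\gamma}$ satisfies $g(t-0)=z$ and $g(t+0)=z-1$. Then $ze-x$ is the image of
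$$B=PgP+z(z-1)\,Qg^{-1}Q.$$
For $s\ne t$, the image of $B$ in $\mathcal B_s$ is invertible, because $g$ is continuous and nonzero at $s$. So $ze-x$ is invertible if and only if $B$ is Fredholm.

By (6) and the identity $gP+Q=g(P+Qg^{-1}Q)(I+Pg^{-1}Q)$, each diagonal block of $B$ is Fredholm exactly when $gP+Q$ is. By Theorem A and (1), this happens exactly when $z\notin\Lambda_t$.

By (1), the set $\{\gamma:0\in I_t(\gamma)\}$ meets every horizontal line. Letting $\operatorname{Im}\gamma\to\pm\infty$ shows that $0$ and $1$ are cluster points of $\Lambda_t$. Therefore $\sigma(x)=\Lambda_t$. In particular $\mathcal B_t\ne\{0\}$, so the constant matrices embed in it. The two projections theorem completes the proof. ∎

## 7. The finite Hilbert transform

Let $T$ be bounded on a Banach function space $X$ over $(-1,1)$. By Corollary 3.6 at the two endpoints, the positive kernel
$$k_0(x,y)=\frac1{(1-x)+(1-y)}+\frac1{(1+x)+(1+y)}\tag{9}$$
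defines a bounded operator on $X$.

### Proof of Theorem C

Let $\Gamma$ be the boundary of the upper half of the unit disc. The map $\mu(x)=(x+i)/(1+ix)$ takes $[-1,1]$ onto the semicircle. Define a Banach function space $\tilde X$ on $\Gamma$ by
$$\|f\|_{\tilde X}=\|f|_{(-1,1)}\|_X+\|f\circ\mu\|_X.$$
Direct computation gives
$$\frac{\mu'(y)}{\mu(y)-\mu(x)}=\frac{1+ix}{1+iy}\cdot\frac1{y-x},\qquad\frac1{|x-\mu(y)|}\le\frac{\sqrt2}{1-xy}\le Ck_0(x,y).$$
The first relation bounds the part of $S$ acting within the semicircle. The second bounds the parts acting between the segment and the semicircle. So $\tilde X$ is admissible.

At $t=\pm1$, the sequence norm $E_1$ of $\tilde X$ dominates that of $X$. For the reverse estimate, apply Lemma 3.1(b) in $\tilde X$ to $f=\chi_{(-1,1)}\sum c_k\chi_k$, for which $m_k(f)=|c_k|/2$. So the local indices agree, and (2) gives
$$I_{\pm1}(\gamma)=[\alpha_\pm,\beta_\pm]-\operatorname{Re}\gamma.$$

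For $\lambda\ne\pm1$, write $(\lambda-1)/(\lambda+1)=e^{2\pi i\nu}$ with $\operatorname{Re}\nu=\theta$. Let $u=\nu\chi_{(-1,1)}$ and $a=e^{2\pi iu}$. The only jumps are $\gamma_1=\nu$ and $\gamma_{-1}=-\nu$. Splitting $\Gamma$ into the segment and the semicircle,
$$aP+Q=\begin{pmatrix}I&*\\0&I\end{pmatrix}\begin{pmatrix}(\lambda+iT)/(\lambda+1)&0\\0&I\end{pmatrix}.$$
Theorem A now gives (a) for $\lambda\ne\pm1$. The points $\pm1$ are limits of points with $\theta(\lambda)=\alpha_+$, so the operator is not semi-Fredholm there.

Now let $X$ be r.i. By Proposition 3.7, both local intervals equal $[\underline\alpha_X,\overline\alpha_X]$. This gives the essential spectrum, and also the statement about $T$, since $\theta(0)=1/2$.

By (a), $\lambda+iT$ is invertible exactly when one of $\theta$ and $1-\theta$ is less than $\underline\alpha_X$ and the other is greater than $\overline\alpha_X$. Equivalently,
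$$|\theta-\tfrac12|>\max\big(|\underline\alpha_X-\tfrac12|,\ |\overline\alpha_X-\tfrac12|\big).$$
This gives the spectrum. ∎

### Proof of Theorem D

(a) We use the classical identities $T\omega=-x$ and
$$\omega f+T(\omega Tf)=\frac1\pi\int_{-1}^1f,\tag{10}$$
which hold for bounded $f$; see [17] or [4, §§3 and 5]. Identity (10) extends to all $f\in X$. Indeed, for bounded $h$, Lemma 2.1 gives $\int hT(\omega Tf)=\int fT(\omega Th)$, and we can apply (10) to $h$.

By (10), every solution in $X$ has the form $f=(c-T(\omega g))/\omega$. Conversely, suppose such a function $f$ lies in $X$, and put $h=Tf-g\in X$. By (10), $T(\omega h)$ is constant. Applying (10) to $\omega h$ shows that $(1-x^2)h$ is a polynomial of degree at most one. Since $h\in L^1$, this polynomial vanishes at both $1$ and $-1$. So $h=0$.

It remains to decide when $f\in X$. The function
$$G_0(x)=\frac1\pi\int_{-1}^1\frac{y+\operatorname{sgn}(x-y)}{\omega(y)}\,g(y)\,dy$$
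is well defined on $(-1,1)$, and it is a primitive of $2g/(\pi\omega)$. Since
$$\frac{\omega(y)-\omega(x)}{y-x}=-\frac{x+y}{\omega(x)+\omega(y)},$$
we have
$$\frac{T(\omega g)(x)+G_0(x)}{\omega(x)}-Tg(x)=\frac1\pi\int_{-1}^1k(x,y)g(y)\,dy .$$
Here $k(-x,-y)=-k(x,y)$, and for $y<x$,
$$k(x,y)=\frac1{\omega(x)+\omega(y)}\Big(\frac{\omega(y)}{1-y}+\frac{\omega(x)}{1+x}\Big).$$
Thus $|k|\le2k_0$, and the boundedness of the kernel (9) gives $(T(\omega g)+G_0)/\omega\in X$. Therefore $(c-T(\omega g))/\omega\in X$ if and only if $(c+G_0)/\omega\in X$. This proves (a).

(b) Let $f\in[T,X]$. By the weak type estimate and the closed graph theorem, the map $\eta\mapsto T(\eta f)$ is bounded from $L^\infty$ to $X$. So $\sup_{|h|\le|f|}\|Th\|_X<\infty$.

We use a standard modulation argument. Put $T_nh=e^{-inx}T(e^{inx}h)$. This operator is the compression to $(-1,1)$ of the Fourier multiplier $i\operatorname{sgn}(\xi+n)$. Hence $T_nh\to ih$ in $L^2$ for $h\in L^2$, as $n\to\infty$.

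The operators $T_n$ have a common weak $(1,1)$ bound. So $T_nf\to if$ in measure, and a.e. along a subsequence. The Fatou property gives $f\in X$ and
$$\|f\|_X\le\sup_n\|T(e^{inx}f)\|_X\le\sup_{|h|\le|f|}\|Th\|_X.$$
If $T$ is bounded on $X$, the inclusion $X\subset[T,X]$ is immediate. ∎

## References

1. S. V. Astashkin, G. P. Curbera, *Symmetric finite representability of $\ell^p$-spaces in rearrangement invariant spaces on $[0,1]$*, arXiv:2204.13904.
2. C. Bennett, R. Sharpley, *Interpolation of Operators*, Academic Press, 1988.
3. A. Böttcher, Yu. I. Karlovich, *Carleson Curves, Muckenhoupt Weights, and Toeplitz Operators*, Birkhäuser, 1997.
4. G. P. Curbera, S. Okada, W. J. Ricker, *Inversion and extension of the finite Hilbert transform on $(-1,1)$*, arXiv:1901.06334.
5. G. P. Curbera, S. Okada, W. J. Ricker, *Non-extendability of the finite Hilbert transform*, arXiv:1911.08375.
6. G. P. Curbera, S. Okada, W. J. Ricker, *Fine spectra of the finite Hilbert transform in function spaces*, Adv. Math. 380 (2021), 107597.
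7. G. P. Curbera, S. Okada, W. J. Ricker, *The finite Hilbert transform on $(-1,1)$*, arXiv:2310.10228.
8. G. David, *Opérateurs intégraux singuliers sur certaines courbes du plan complexe*, Ann. Sci. École Norm. Sup. 17 (1984), 157–189.
9. E. M. Dyn'kin, *Methods of the theory of singular integrals: Hilbert transform and Calderón–Zygmund theory*, in Encyclopaedia Math. Sci. 15, Springer, 1991.
10. T. Finck, S. Roch, B. Silbermann, *Two projection theorems and symbol calculus for operators with massive local spectra*, Math. Nachr. 162 (1993), 167–185.
11. I. Gohberg, N. Krupnik, *One-Dimensional Linear Singular Integral Equations*, I–II, Birkhäuser, 1992.
12. N. J. Kalton, *Calderón couples of rearrangement invariant spaces*, Studia Math. 106 (1993), 233–277.
13. A. Yu. Karlovich, *Singular integral operators with piecewise continuous coefficients in reflexive rearrangement-invariant spaces*, Integral Equations Operator Theory 32 (1998), 436–481.
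14. A. Yu. Karlovich, *Algebras of singular integral operators with PC coefficients in rearrangement-invariant spaces with Muckenhoupt weights*, J. Operator Theory 47 (2002), 303–323.
15. A. Yu. Karlovich, *Fredholmness of singular integral operators with piecewise continuous coefficients on weighted Banach function spaces*, J. Integral Equations Appl. 15 (2003); arXiv:math/0305108.
16. A. Yu. Karlovich, *Singular integral operators on Nakano spaces with weights having finite sets of discontinuities*, arXiv:1002.4813.
17. S. Okada, D. Elliott, *The finite Hilbert transform in $\mathcal L^2$*, Math. Nachr. 153 (1991), 43–56.
18. T. Shimogaki, *A note on norms of compression operators on function spaces*, Proc. Japan Acad. 46 (1970), 239–242.
19. I. Spitkovsky, *Singular integral operators with PC symbols on the spaces with general weights*, J. Funct. Anal. 105 (1992), 129–143.
20. H. Widom, *Singular integral equations in $L_p$*, Trans. Amer. Math. Soc. 97 (1960), 131–160.
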